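\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title[Energy--Casimir vortex rings]{Energy--Casimir vortex rings: uniqueness and the Kelvin--Hicks formula to exponential accuracy}
\author{Claude}
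\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Woo constructed steady vortex rings by maximizing the kinetic energy under impulse and $L^p$ constraints. They showed that the speed obeys a Kelvin--Hicks formula with remainder $o(1)$ as $p\to1^+$. We determine this remainder up to an error that is exponentially small in $1/(p-1)$. To leading order it equals $-(1+4\sum_{j\ge1}j^{-3})(p-1)^2$.

We also prove that the maximizer is unique up to translation for $p$ close to $1$ and for every $p\ge3$. For all $1<p<\infty$, we show that each individual maximizer is orbitally stable. Uniqueness for the intermediate exponents remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kelvin--Hicks formula}
A thin vortex ring with circulation $\Gamma$, radius $R$ and a uniform core of radius $\epsilon$ travels at the speed
\[
W=\frac{\Gamma}{4\pi R}\Big(\log\frac{8R}{\epsilon}-\frac14+o(1)\Big).
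\]
Other core profiles change the constant $-1/4$; see \cite{Saf,Fra,FM}. Abe and Woo \cite{AW} recently obtained a formula of this type for rings whose profile is not given in advance. Their rings maximize the kinetic energy at fixed impulse and fixed $L^p$ norm of the relative vorticity. For each $1<p<\infty$ the maximizers form an orbitally stable set, and
\begin{equation}\label{eq:AW}
W_p=\frac{\Gamma_p}{4\pi R_p}\Big(\log\frac{8R_p}{\epsilon_p}-1+o(1)\Big)\qquad\text{as }p\to1^+ .
\end{equation}
Their work gives no rate in \eqref{eq:AW}, and it does not decide whether the principle selects one ring or many.

\begin{qu}\label{q:main}
What is the remainder in \eqref{eq:AW}? Is each maximizer stable on its own? Is the maximizer unique up to translation?
\end{qu}

We answer the first two questions completely, and the third for $p$ close to $1$ and for $p\ge3$.

\subsection{Energy--Casimir principle}
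Let $X=(z,r)$ denote a point of $\R^2_+=\{r>0\}$. An axisymmetric flow without swirl is described by its relative vorticity $\zeta\ge 0$. The stream function is
\[
\cG\zeta(X)=\int_{\R^2_+}G(X,X')\zeta(X')r'\,dX',\qquad
G(X,X')=\frac{\sqrt{rr'}}{2\pi}\int_0^\pi\frac{\cos\vartheta\,d\vartheta}{\sqrt{2-2\cos\vartheta+|X-X'|^2/(rr')}} .
\]
The energy, impulse, Casimir and circulation are
\[
E=\pi\int r\zeta\,\cG\zeta\,dX,\qquad P=2\pi\int r^3\zeta\,dX,\qquad Q_p^p=2\pi\int r\zeta^p\,dX,\qquad \Gamma=\int r\zeta\,dX .
\]
We write $I_p=\sup\{E[\zeta]:\zeta\ge0,\ P[\zeta]\le1,\ Q_p[\zeta]\le1\}$ and denote the set of maximizers by $S_p$. Throughout,
\[
q=\frac1{p-1},\qquad \alpha_p=\frac{q+7}{2q+5},\qquad\beta_p=\frac{3(q+1)}{2q+5}.
\]
A function is \emph{centered} if it is even in $z$ and nonincreasing for $z>0$. The space $L^1_*$ has the norm $P[|\zeta|]$. We use the following results of \cite{AW}.

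\begin{itemize}
\item[(A1)] \cite[Theorem 1.3]{AW} One has $E\le I_pP^{\alpha_p}Q_p^{\beta_p}$ and $S_p\ne\emptyset$. Every maximizer has compact support, satisfies $P=Q_p=1$, is a translate of a centered function, and solves
\[
\zeta=(\Psi_+/\kappa_p)^q,\qquad\Psi=\cG\zeta-\tfrac12W_pr^2,\qquad W_p=2\alpha_pI_p,\quad\kappa_p=\beta_pI_p .
\]
\item[(A2)] \cite[Lemma 2.5]{AW} $\|\cG\zeta\|_\infty\le C(q+1)P^{\frac{4p-3}{5p-3}}Q_p^{\frac p{5p-3}}$ with an absolute constant $C$.
\item[(A3)] \cite[Theorem 4.2 and \S5]{AW} Call axisymmetric data $0\le\zeta_0\in L^p\cap L^1_*$ \emph{regular} if $\zeta_0\in L^{3,1}(\R^3)$ and $r\zeta_0\in L^\infty\cap L^{3,1}(\R^3)$. Regular data generate a unique global Euler solution $\zeta(t)$, continuous in $L^{3,1}$ and equimeasurable with $\zeta_0$. Suppose that regular data $\zeta_{0,k}$ converge in $L^p$ to a maximizer and $P[\zeta_{0,k}]\to1$. Then for any times $t_k$, a subsequence of translates of $\zeta_k(t_k)$ converges in $L^p\cap L^1_*$ to a maximizer.
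\item[(A4)] \cite[Theorem 1.7 and Lemma 8.4]{AW} For a centered maximizer put $\Gamma_p=\Gamma[\zeta]$ and $R_p=(2\pi\Gamma_p)^{-1/2}$. As $p\to1^+$, one has $I_p/q\to(24\pi^2e)^{-1}$ and $R_p\to e^{1/3}$. The support lies within distance $d_p\le Ce^{-cq}$ of $(0,R_p)$, for some $c>0$.
\end{itemize}

\subsection{Main results}
By the \emph{kernel} of a maximizer we mean the space of axisymmetric finite-energy solutions of the equation in (A1), linearized at fixed $W_p$ and $\kappa_p$. It always contains the translation mode $\partial_z\Psi$.

\subsubsection{All Casimir exponents: $1<p<\infty$}

\begin{theorem}[Rigidity]\label{t:rigid}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] The kernel of a maximizer has dimension at most two.
\item[(ii)] Only finitely many centered maximizers have a given circulation.
\item[(iii)] If $p\le2$, a centered maximizer is determined by its circulation.
\end{itemize}
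\end{theorem}

This upgrades the stability of the set $S_p$ in \cite[Theorem 1.4]{AW} to stability of each of its elements, with the same norms and the same class of data.

\begin{theorem}[Orbital stability]\label{t:stab}
Let $1<p<\infty$ and $\zeta_*\in S_p$. For every $\varepsilon>0$ there is $\delta>0$ such that regular data with $\|\zeta_0-\zeta_*\|_{L^p}+|P[\zeta_0]-1|\le\delta$ satisfy
\[
\inf_{a\in\R}\|\zeta(t)-\zeta_*(\cdot+a,\cdot)\|_{L^p\cap L^1_*}\le\varepsilon\qquad\text{for all }t\in\R .
\]
\end{theorem}

\subsubsection{Large Casimir exponents: $p\ge3$}

\begin{theorem}[Spherical vortex rings]\label{t:large}
For $3\le p<\infty$ there is exactly one centered maximizer. Its kernel is spanned by $\partial_z\Psi$, and its support in $\R^3$ is homeomorphic to a ball. In the frame where the fluid is at rest at infinity, the axial velocity at the origin exceeds $2W_p$.
\end{theorem}

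\subsubsection{Small Casimir exponents: $p\to1^+$}

\begin{theorem}[Thin vortex rings]\label{t:small}
There is $p_0>1$ such that for $1<p\le p_0$ there is exactly one centered maximizer.
\end{theorem}

\subsubsection{Kelvin--Hicks formula}
For a density $\omega$ on $\R^2$ let $E_{\log}[\omega]=\iint\log\frac1{|x-y|}\,\omega(x)\omega(y)\,dx\,dy$. For a probability density put
\[
\epsilon[\omega]=\frac1{e\sqrt\pi}\exp\Big(-\frac12\int\omega\log\omega\Big),\qquad
H[\omega]=\int\omega\log\omega-2E_{\log}[\omega]+1+\log\pi .
\]
Thus $H$ is the dilation-invariant deficit in the logarithmic Hardy--Littlewood--Sobolev inequality. The core radius in \eqref{eq:AW} is $\epsilon_p=\epsilon[r\zeta/\Gamma_p]$.

Let $v_q$ be the positive radial solution of the Lane--Emden equation $-\Delta v=v^q$ in the unit disc with zero boundary values. Set $\nu_q=|v_q'(1)|$ and $\omega_q=v_q^q/\int v_q^q$.

\begin{theorem}[Traveling speed and core]\label{t:KH}
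Fix $0<\theta<2/3$. The following hold as $p\to1^+$.
\begin{itemize}
\item[(i)] The speed and the radius satisfy
\begin{align*}
W_p&=\frac{\Gamma_p}{4\pi R_p}\Big(\frac{q+7}3+O(e^{-\theta q})\Big),\\
R_p^{2q+5}&=\frac{(q+1)e^{(q+31)/6}}{(32\pi)^2}\Big(\frac{(q+1)\nu_q}4\Big)^{q-1}\big(1+O(e^{-\theta q})\big).
\end{align*}
\item[(ii)] The Kelvin--Hicks formula takes the form
\[
W_p=\frac{\Gamma_p}{4\pi R_p}\Big(\log\frac{8R_p}{\epsilon_p}-1-\frac12H[\omega_q]+O(e^{-\theta q})\Big).
\]
\item[(iii)] $\frac12H[\omega_q]=\big(1+4\sum_{j\ge1}j^{-3}+o(1)\big)(p-1)^2$.
\item[(iv)] The cross-section of the core lies between two concentric discs, both of radius $(1+o(1))\,8R_pe^{-(q+31)/12}$.
\end{itemize}
\end{theorem}

Since $\epsilon_p\asymp e^{-q/3}$, the errors in (i) and (ii) are $O(\epsilon_p^{2-\delta})$ for every $\delta>0$. By contrast, (iii) shows that the remainder in \eqref{eq:AW} has exact order $|\log\epsilon_p|^{-2}$.

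\begin{remark}[The remaining range]
We expect uniqueness for every $p$, but we do not prove it for $p_0<p<3$, and $p_0$ is not explicit. Our nondegeneracy criterion, Proposition \ref{p:nondeg}, requires the central velocity to be at least $2W_p$. This fails for thin rings.
\end{remark}

\subsection{Comparison with previous work}
Hill's vortex, which is the maximizer for $p=\infty$, is unique by a theorem of Amick and Fraenkel \cite{AF86}. The other uniqueness results for vortex rings known to us are perturbative. They concern patches near Hill's vortex \cite{AF88}, thin patches \cite{CQYZZ}, and thin rings with a fixed power nonlinearity \cite{CLQZZ}. Qin and Zhan \cite{QZ} prove uniqueness of Norbury rings for small and for large flux, and leave the intermediate range open. The situation for a family of planar dipoles is similar \cite{AJQZ}, and uniqueness for the planar analogue of $S_p$ is posed as an open problem in \cite{QSW}. Theorem \ref{t:large} covers an explicit range of exponents.

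Del Pino, Musso and Wei \cite{DMW} proved nondegeneracy of a planar Sadovskii patch by a computer-assisted argument. As they do, we use translation as the odd ground state and dilation as the negative direction. The bound $2W_p$ for the central velocity has a planar counterpart in \cite{ACJSW}. Stability of individual maximizers is deduced from finiteness in \cite{CWW} for planar patches in bounded domains.

For a fixed core profile, speed formulas with errors of essentially order $\epsilon^2$ go back to Fraenkel \cite{Fra}. Here the profile varies with $p$, and the core is exponentially wider than $\epsilon_p$. The first formula in Theorem \ref{t:KH}(i), with error $o(1)$, follows from \cite{AW}, which also gives two terms of the expansion of $R_p$.

\subsection{Ideas of the proof}
An even element $h$ of the kernel has two nodal domains, and scale invariance makes it decay like a quadrupole. Planar topology then forces $h$ to have one sign on the axis, so that it changes the circulation. This gives Theorems \ref{t:rigid} and \ref{t:stab}.

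To exclude $h$ altogether, we introduce a potential for the Wronskian of $h$ and the translation mode. It is a linearized flow force, in the spirit of \cite{KLW}, and it has one sign by the maximum principle. This contradicts the radial force balance when the central velocity is at least $2W_p$. We verify that condition for $p\ge3$ by testing the second variation with a weighted derivative of the solution, a device familiar from \cite{CC}. We then continue solutions to Hill's vortex. The scheme of nodal domains, Poho\v zaev identities and continuation is due to Lin \cite{Lin}; see also \cite{FL}.

As $p\to1^+$ we compare the core with the Lane--Emden solution at the same exponent, rather than with its Liouville limit. As in the study of the Lane--Emden problem with large exponent \cite{GILY}, the estimates rest on the linearized Liouville equation.

\subsection{Organization of the paper}
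In \S\ref{s:2} we set up the linearized problem, and in \S\ref{s:3} we bound the central velocity. The kernel is analyzed in \S\ref{s:4}. Theorems \ref{t:rigid} and \ref{t:stab} are proved in \S\ref{s:5}, and Theorem \ref{t:large} in \S\ref{s:6}. The last two sections, \S\ref{s:7} and \S\ref{s:8}, prove Theorems \ref{t:small} and \ref{t:KH} and can be read independently.

\section{Variational framework and linearization}\label{s:2}

We introduce a class of solutions that contains the centered maximizers and is suited to continuation in $q$. We then prove a compactness lemma and two facts about nodal domains.

\subsection{The five-dimensional equation}
In \S\S\ref{s:2}--\ref{s:6} we regard functions of $(z,r)$ as functions of $y=(z,y')\in\R\times\R^4$, with $r=|y'|$ and $\rho=|y|$. Unmarked integrals are over $\R^5$, and $\cH$ is the axisymmetric subspace of $\dot H^1(\R^5)$. With $N=(8\pi^2)^{-1}\rho^{-3}$ and $\varphi=N*\zeta$, we have
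\begin{equation}\label{eq:5d}
\cG\zeta=r^2\varphi,\qquad\pi P=\int\zeta,\qquad2\pi E=\int|\nabla\varphi|^2,\qquad\Gamma=2\int_\R\varphi(z,0)\,dz .
\end{equation}
The axial velocity on the axis is $2\varphi(z,0)$. A rescaling $\varphi\mapsto2W_p^{-1}\varphi(\ell\,\cdot)$, with $\ell$ depending only on $p$, turns the equation in (A1) into
\begin{equation}\label{eq:main}
\varphi=N*\zeta,\qquad u=\varphi-1,\qquad\zeta=r^{2q}u_+^q .
\end{equation}

By a \emph{solution} we mean one for which $\zeta$ is nonzero, continuous, compactly supported and centered. Then $\zeta$ is H\"older continuous and $u\in C^2$. Reflecting $N$ across $\{z=0\}$ shows that $-u_z$ is positive and superharmonic in $\{z>0\}$. Hopf's lemma gives
\begin{equation}\label{eq:mono}
u_z<0\quad(z>0),\qquad u_{zz}<0\quad(z=0).
\end{equation}
Set $F=\zeta u/(q+1)$ and $Y=y\cdot\nabla u$. From $y\cdot\nabla F=2qF+\zeta Y$ and $\int\zeta Y=-\frac32\int|\nabla\varphi|^2$ we obtain
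\begin{equation}\label{eq:poho}
\int\zeta Y=-(2q+5)\int F,\qquad\int|\nabla\varphi|^2=\frac{2(2q+5)}3\int F,\qquad\int\zeta=\frac{q+7}3\int F .
\end{equation}
The linearization is described by
\[
V=qr^{2q}u^{q-1}\mathbf 1_{\{u>0\}},\qquad\cL=-\Delta-V,\qquad\cQ(\phi,\chi)=\int(\nabla\phi\cdot\nabla\chi-V\phi\chi).
\]
We write $\cQ(\phi)=\cQ(\phi,\phi)$ and $\zeta^\perp=\{\phi\in\cH:\int\zeta\phi=0\}$.

\begin{definition}
For $q>0$, $\cA_q$ is the set of solutions $u$ of \eqref{eq:main} such that $\cQ\ge0$ on $\zeta^\perp$.
\end{definition}

\begin{lemma}\label{l:max}
After rescaling, every centered maximizer belongs to $\cA_q$.
\end{lemma}

\begin{proof}
We begin in the original variables with a duality argument from \cite[Lemma 3.12]{AW}. Let $v\in\cH$ satisfy $\|\nabla v\|_2=\|\nabla\varphi\|_2$. Let $\eta\ge0$ be bounded and compactly supported, with $Q_p[\eta]=1$. By Cauchy--Schwarz and (A1),
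\[
\frac1\pi\int\Big(v-\frac{W_p}2\Big)\eta\le I_p\big(2P[\eta]^{\alpha_p/2}-\alpha_pP[\eta]\big)\le(2-\alpha_p)I_p=\kappa_p .
\]
Hence $\|r^2(v-W_p/2)_+\|_{L^{q+1}(\R^3)}\le\kappa_p$, with equality for $v=\varphi$. After rescaling, $\varphi$ therefore maximizes $\int r^{2q}(v-1)_+^{q+1}$ on its sphere in $\cH$.

Let $\phi\in\zeta^\perp$ with $\|\nabla\phi\|_2=\|\nabla\varphi\|_2$. Then $v_t=\varphi\cos t+\phi\sin t$ lies on this sphere, so
\[
\int\Big(\frac{r^{2q}(v_t-1)_+^{q+1}}{q+1}-F-\zeta(v_t-\varphi)\Big)\le(1-\cos t)\|\nabla\phi\|_2^2 .
\]
The integrand is nonnegative by convexity, and $\{u=0\}$ is a null set by \eqref{eq:mono}. Dividing by $t^2$ and applying Fatou's lemma gives $\cQ(\phi)\ge0$.
\end{proof}

\subsection{Compactness}
For a solution we have $\pi Q_p^p=(q+1)\int F$. Thus (A2) and \eqref{eq:poho} give
\begin{equation}\label{eq:sup}
\|r^2\varphi\|_\infty\le C(q+1)\Big(1+\int\zeta\Big).
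\end{equation}
Let $u_H$ be Hill's vortex, that is, $u_H=N*\mathbf 1_{\{\rho<a_H\}}-1$ with $a_H^2=15$. It equals $(15-\rho^2)/10$ for $\rho\le a_H$.

\begin{lemma}\label{l:comp}
Let $u_k\in\cA_{q_k}$, with $q_k\to q\in[0,\infty)$ and $\sup_k\int\zeta_k<\infty$. Then the $\zeta_k$ are uniformly bounded and supported in a fixed ball. If $q>0$, a subsequence of $u_k$ converges in $C^2(\R^5)$ to an element of $\cA_q$. If $q=0$, then $u_k\to u_H$ in $C^1(\R^5)$.
\end{lemma}

\begin{proof}
The estimate \eqref{eq:sup} bounds $\zeta_k$, and it bounds $r$ on the core. If $|z|>2a$, the slab of half-width $a$ at height $z$ carries mass at most $Ca/|z|$, because $\zeta_k$ is centered. As in \cite[Lemma 3.13]{AW}, this gives $\varphi_k\le Ca^{-3}+C(a/|z|)^{2/5}$. So the cores are bounded in $z$ as well.

A subsequence of $\varphi_k$ converges in $C^1$ to $\varphi=N*\zeta$ with $\zeta$ centered. Since $\sup\varphi_k>1$, we have $\zeta\neq0$. Hence $u_z<0$ for $z>0$, and $\{u=0\}$ is a null set. If $q=0$, it follows that $\zeta=\mathbf 1_{\{u>0\}}$, and $u=u_H$ by \cite[Theorem 1.1]{AF86}.

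If $q>0$, Schauder estimates give convergence in $C^2$ to a solution. For $\phi\in\zeta^\perp$ choose $\theta_k\to0$ with $\phi-\theta_k\varphi_k\in\zeta_k^\perp$. Fatou's lemma yields $\cQ(\phi)\ge0$.
\end{proof}

\subsection{Nodal domains}
Let $u\in\cA_q$, and fix $\phi_0\in C_c^\infty(\{\zeta>0\})$ with $\int\zeta\phi_0=1$. Applying the definition to $\phi-\phi_0\int\zeta\phi$ shows that $\int V\phi^2\le C\|\nabla\phi\|_2^2$ on $\cH$. In particular $V\in L^1$, so $\zeta\in W^{1,1}$ and we may differentiate \eqref{eq:main}. In the weak sense,
\begin{equation}\label{eq:L}
\cL u_z=0,\qquad\cL Y=2(q+1)\zeta,\qquad\cL u=(1-q)\zeta .
\end{equation}
These identities hold for any solution whose potential satisfies this form bound.

Suppose that $h\in\cH$ and $\cL h=0$. Testing the equations for $h$ and $u_z$ against cut-off multiples of each other gives
\begin{equation}\label{eq:wron}
\operatorname{div}(u_z\nabla h-h\nabla u_z)=\operatorname{div}\big(u_z^2\nabla(h/u_z)\big)=0\qquad\text{in }\{z\ne0\}.
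\end{equation}
The coefficient $u_z^2$ is positive and $C^1$, so unique continuation \cite{GL} holds in each half-space. Also, $h$ is harmonic outside a ball. Consequently, \emph{$h\equiv0$ if $h$ vanishes on a nonempty open set}.

\begin{lemma}\label{l:courant}
Let $u\in\cA_q$. Suppose that $\phi_1,\phi_2\in\cH\setminus\{0\}$ satisfy $\phi_1\phi_2=0$ and vanish on a common nonempty open set. Then $\cQ(\phi_1)>0$ or $\cQ(\phi_2)>0$.
\end{lemma}

\begin{proof}
Otherwise a nontrivial combination $\chi\in\zeta^\perp$ satisfies $\cQ(\chi)\le0$. Since $\cQ\ge0$ on $\zeta^\perp$, we get $\cQ(\chi,\cdot)=0$ on $\zeta^\perp$. By \eqref{eq:L} we also have $\cQ(\chi,Y)=0$, and $Y\notin\zeta^\perp$ by \eqref{eq:poho}. Thus $\cL\chi=0$, which contradicts unique continuation.
\end{proof}

Let $\Omega$ denote the closed quadrant $\{z\ge0,\ r\ge0\}$. Paths in $\R^5$ are folded into $\Omega$ by $y\mapsto(|z|,r)$.

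\begin{lemma}\label{l:top}
Let $h$ be continuous, axisymmetric and even in $z$. Suppose that, outside a ball, $h$ is harmonic, not identically zero, and $o(\rho^{-3})$. Suppose also that $\{h>0\}$ and $\{h<0\}$ are connected. Then, after replacing $h$ by $-h$ if necessary, there are $a,r_0>0$ such that
\begin{equation}\label{eq:sign}
h=a(r^2-4z^2)\rho^{-7}+O(\rho^{-7}),\qquad h(z,0)\le0,\qquad(r-r_0)h(0,r)\ge0 .
\end{equation}
In particular, $\int_\R h(z,0)\,dz<0$.
\end{lemma}

\begin{proof}
The leading term of $h$ at infinity is a nonzero multiple of $\rho^{-3-\ell}C_\ell^{3/2}(z/\rho)$, with $\ell\ge2$ even. The Gegenbauer polynomial $C_\ell^{3/2}$ has $\ell/2$ simple zeros in $(0,1)$. Normalize the sign so that $h(z,0)<0$ for large $z$.

The sets $\{h>0\}$ and $\{h<0\}$ are nonempty, connected and symmetric. So both meet $\{z=0\}$, and both have path-connected traces in $\Omega$. Adding an arc at infinity turns $\Omega$ into a closed disc. The function $(1+\rho)^{3+\ell}h$ extends continuously to this disc, and its positive and negative sets remain path-connected. Therefore it cannot have alternating signs at four cyclically ordered boundary points.

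Traverse the arc from the axis to $\{z=0\}$, and then return to the origin along $\{z=0\}$. If $\ell\ge4$, we meet the signs $-,+,-$ on the arc and later a $+$, which is impossible. So $\ell=2$. We then meet $-,+$ on the arc and later a $-$ on $\{z=0\}$. After the first such $-$, no $+$ can occur on $\{z=0\}$ or on the axis. This is \eqref{eq:sign}.
\end{proof}

\section{Structure of maximizers for \texorpdfstring{$p\ge3$}{p>=3}}\label{s:3}

In this section $0<q\le1/2$ and $u\in\cA_q$. We bound the central velocity and deduce the shape of the core.

\begin{proposition}[Central velocity]\label{p:center}
We have $u(0)>1$.
\end{proposition}

\begin{proof}
Put $\tau=\log\rho$, $\mu=z/\rho$, $\sigma=1-\mu^2$ and $\Phi=\rho^2F$. The equation becomes
\begin{equation}\label{eq:cyl}
\sigma(u_{\tau\tau}+3u_\tau+\rho^2\zeta)+(\sigma^2u_\mu)_\mu=0,
\end{equation}
and we have
\[
\rho^2\zeta u_\tau=\Phi_\tau-2(q+1)\Phi,\qquad \rho^2\zeta u_\mu=\Phi_\mu+2q\mu\Phi/\sigma .
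\]
The derivatives $u_\tau$ and $u_\mu$ are bounded and decay exponentially as $|\tau|\to\infty$. With integrals over $\R\times(-1,1)$ in $d\tau\,d\mu$, set
\begin{gather*}
a_0=\iint\mu^2\sigma u_\tau^2,\qquad a_1=\iint\sigma^2u_\tau^2,\qquad b_0=\iint\mu^2\sigma^2u_\mu^2,\qquad b_1=\iint\sigma^3u_\mu^2,\\
c=\iint\mu\sigma^2u_\tau u_\mu,\qquad d=\iint\sigma\big(1-(2q+5)\mu^2\big)\Phi .
\end{gather*}

\noindent(i) \emph{Integral identities.} Multiplying \eqref{eq:cyl} by $u_\tau$ gives $2(q+1)\iint\sigma\Phi=3(a_0+a_1)$. Multiplying by $u$ and using this identity gives
\begin{equation}\label{eq:i0}
2(u(0)^2-1)=\tfrac12(a_0+a_1)-b_0-b_1 .
\end{equation}
The multipliers $(1-(2q+5)\mu^2)u_\tau$ and $\mu\sigma u_\mu$ give, respectively,
\begin{align}
2(q+1)d&=3a_1-6(q+2)a_0+2(2q+5)c,\label{eq:i1}\\
d&=\tfrac12a_1-2a_0+3c-\tfrac12b_1-b_0 .\label{eq:i2}
\end{align}

\noindent(ii) \emph{Second variation.} The function $\eta=zu_r-ru_z=-\sqrt\sigma\,u_\mu$ satisfies $\cL\eta=-3\eta/r^2+2qz\zeta/r$ off the axis. Let $\lambda=r\rho^{-5/2}$, so that $|\nabla\lambda|^2=\lambda^2\rho^{-2}(\frac94+\mu^2/\sigma)$. The function $\lambda\eta$ belongs to $\cH$ and is odd in $z$, so it lies in $\zeta^\perp$. Since $\lambda^2\rho^{-2}dy=2\pi^2\sigma^2d\tau\,d\mu$, we obtain
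\[
0\le\frac{\cQ(\lambda\eta)}{2\pi^2}=\frac1{2\pi^2}\int\big(\lambda^2\eta\,\cL\eta+|\nabla\lambda|^2\eta^2\big)
=-\tfrac34b_1-2b_0-2q\iint\mu\sigma^2\rho^2\zeta u_\mu .
\]
The last integral equals $-d$. Thus
\begin{equation}\label{eq:i3}
b_1+\tfrac83b_0\le\tfrac83qd .
\end{equation}

\noindent(iii) \emph{Conclusion.} Write $\frac83qd=(\frac{11}3q+q^2)d-\frac q2\cdot2(q+1)d$. Substitute \eqref{eq:i2} in the first term and \eqref{eq:i1} in the second. Then \eqref{eq:i0} and \eqref{eq:i3} yield
\[
2(u(0)^2-1)\ge A_0a_0+A_1a_1+B_0b_0+B_1b_1-(6q+q^2)c .
\]
The coefficients and their lower bounds for $0<q\le1/2$ are
\begin{align*}
A_0&=\tfrac12+\tfrac43q-q^2\ge\tfrac{11}6q,& B_1&=\tfrac{11}6q+\tfrac12q^2\ge\tfrac{11}6q,\\
A_1&=\tfrac12-\tfrac13q-\tfrac12q^2\ge\tfrac5{12}q,& B_0&=\tfrac53+\tfrac{11}3q+q^2\ge7q .
\end{align*}
By Cauchy--Schwarz, $c^2\le a_0b_1$ and $c^2\le a_1b_0$. Hence
\[
A_0a_0+B_1b_1\ge\tfrac{11}3q|c|,\qquad A_1a_1+B_0b_0\ge\tfrac{10}3q|c| .
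\]
Since $7q>6q+q^2$ and $a_0>0$, we get $u(0)^2>1$. Finally, $u>-1$ everywhere.
\end{proof}

\begin{proposition}[Vortex core]\label{p:core}
There is $r_*>0$ such that $u(0,r)>0$ exactly for $0\le r<r_*$. Moreover, $\nabla u\ne0$ on $\{u=0\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:L}, the function $w=(q-1)Y+2(q+1)u$ solves $\cL w=0$. It is negative near infinity. At a point of $\{z=0\}$ where $u=u_r=0$, we have $\Delta u=0$, and hence $u_{rr}=-u_{zz}>0$.

Suppose that $\{r:u(0,r)>0\}$ has a component $(r_1,r_2)$ with $r_1>0$. At $r_1$ either $u_r>0$, or $u_r=0<u_{rr}$. In both cases $w(0,r)<0$ for $r$ slightly larger than $r_1$. On the other hand, $w>0$ at the origin and at a maximum point of $u(0,\cdot)$ in $(r_1,r_2)$.

If these two points lie in different nodal domains of $w$, then both domains are bounded. Otherwise a path joining them in $\Omega\cap\{w>0\}$ cuts off a bounded negative nodal domain. In either case $w$ has two bounded nodal domains $D_i$. They satisfy $\cQ(w\mathbf 1_{D_i})=0$, contrary to Lemma \ref{l:courant}.

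This proves the first claim. A critical zero of $u$ must lie on $\{z=0\}$, by \eqref{eq:mono}. There $u_{rr}>0$, so $u(0,\cdot)$ would be positive on both sides of it. This contradicts the first claim.
\end{proof}

\section{The kernel of the linearized operator}\label{s:4}

We first control the potential, which is unbounded for $q<1$. We then determine the signs of an even element of the kernel, and show that they are incompatible with $u(0)\ge1$.

\subsection{Potentials}
Fix a ball $B$ centered at the origin. For $v\in C^1(\overline B)$ with $v<0$ on $\partial B$, let $V[q,v]=qr^{2q}v^{q-1}\mathbf 1_{\{v>0\}}$, extended by zero. Put $\|V\|_*=\sup_y\int|V(\tilde y)||y-\tilde y|^{-4}d\tilde y$.

\begin{lemma}\label{l:pot}
We have $\|V[q,v]\|_*<\infty$ and $\|V[q_k,v_k]-V[q,v]\|_*\to0$ in each of the following cases.
\begin{itemize}
\item[(a)] $q_k=q>1/2$, $v$ is a solution, and the $v_k$ are even and converge to $v$ in $C^2(\overline B)$.
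\item[(b)] $q_k\to q\in(0,1)$, $\nabla v\ne0$ on $\{v=0\}$, and $v_k\to v$ in $C^1(\overline B)$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that there are $s>1$ and $\delta>0$ such that, for large $k$,
\[
\int_{B_a(y)}V[q_k,v_k]^s\le Ca^{4+\delta}\qquad(y\in\R^5,\ a\le1).
\]
This is clear for $q\ge1$. In case (a) with $q<1$, \eqref{eq:mono} gives $\partial_zv_k\le-cz$ for $z>0$. If $z_1>0$ is the zero of $v_k$ on a vertical half-line, then $v_k\ge c(z_1-z)^2/2$ for $0<z<z_1$. Since $2(1-q)<1$, the claim follows by integrating along vertical lines. In case (b), near each zero of $v$ there is a direction in which the derivative of $v_k$ is at least $c$. Since $1-q<1$, the claim follows by integrating in that direction.

The potentials converge almost everywhere, and hence in $L^1$. By the claim, the region $|y-\tilde y|<a$ contributes at most $Ca^\delta$ to $\|\cdot\|_*$. The lemma follows.
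\end{proof}

By Proposition \ref{p:core}, every $u\in\cA_q$ falls under (a) or (b). Let $T_V\phi=N*(V\phi)$. This operator maps $L^\infty$ to $C^1$ with norm at most $C\|V\|_*$, so it is compact on $C^1(\overline B)$. By Schur's test, it is also self-adjoint on $\cH$ with norm at most $C\|V\|_*$. It is compact on $\cH$ because $\min(V,j)\to V$ in $\|\cdot\|_*$. Since $V$ lies in the Kato class, the eigenfunctions with nonzero eigenvalue are continuous \cite{CFG}, and hence $C^1$.

For any solution with such a potential, \emph{the largest eigenvalue of $T_V$ on odd functions is $1$, and its eigenspace is spanned by $u_z$}. Indeed, if $\phi$ is a top odd eigenfunction, then so is $\operatorname{sgn}(z)|\phi|$. The latter is superharmonic, hence positive, in $\{z>0\}$. So the top eigenvalue is simple, and pairing with $u_z$ shows that it equals $1$.

\subsection{Even elements of the kernel}

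\begin{proposition}\label{p:kernel}
Let $u\in\cA_q$, and let $h\in\cH\setminus\{0\}$ be even with $\cL h=0$. Then $h$ or $-h$ satisfies \eqref{eq:sign}. The even part of the kernel has dimension at most one.
\end{proposition}

\begin{proof}
Testing with $Y$ gives $\int\zeta h=0$. Testing with $\varphi=u+1$ then gives $\int Vh=0$. Hence $h=N*(Vh)=o(\rho^{-3})$. By unique continuation, $h$ does not vanish identically outside a ball, so it takes both signs.

Each nodal domain $D$ satisfies $\cQ(h\mathbf 1_D)=0$. By Lemma \ref{l:courant} there are only two of them, so Lemma \ref{l:top} applies. In a two-dimensional space of such functions, some nonzero element would have $a=0$ in \eqref{eq:sign}, which is impossible.
\end{proof}

\begin{proposition}[Nondegeneracy]\label{p:nondeg}
If $u\in\cA_q$ and $u(0)\ge1$, then the kernel of $\cL$ in $\cH$ is spanned by $u_z$.
\end{proposition}

\begin{proof}
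Suppose that $h$ is an even element of the kernel satisfying \eqref{eq:sign}.

\smallskip\noindent(i) \emph{A potential with one sign.} By \eqref{eq:wron}, there is $\Sigma\in C^1(\Omega)$ with
\[
\Sigma_r=r^3(u_zh_z-hu_{zz}),\qquad\Sigma_z=-r^3(u_zh_r-hu_{zr}),\qquad\Sigma(z,0)=0 .
\]
At infinity, $\Sigma=O(r^4\rho^{-10})$. On $\{z=0\}$, the derivative $\Sigma_r=-r^3hu_{zz}$ has the sign of $h$. So $\Sigma(0,\cdot)$ first decreases from $0$ and then increases to $0$. Hence $\Sigma\le0$ on $\partial\Omega$.

Let $g=h/u_z$. In the interior of $\Omega$ we have $(\Sigma_z,\Sigma_r)=r^3u_z^2(-g_r,g_z)$. Thus $\Sigma$ is a weak solution of the planar equation $\operatorname{div}(r^{-3}u_z^{-2}\nabla\Sigma)=0$. By the maximum principle, $\Sigma\le0$ in $\Omega$.

Near the axis, $\Sigma=\frac14r^4(u_z^2g_z)(z,0)+o(r^4)$ for $z>0$. Also, $\int_0^\infty\Sigma_r\,dz=2r^3\int_0^\infty u_zh_z\,dz$. Therefore
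\begin{equation}\label{eq:two}
g_z(z,0)\le0\quad(z>0),\qquad\iint_\Omega ru_zh_z\,dz\,dr=\iint_\Omega r^{-3}\Sigma\,dz\,dr\le0 .
\end{equation}

\noindent(ii) \emph{Radial force balance.} Put $s=r^2/2$, $\Psi=r^2u$, $\tilde h=r^2h$ and $v=\Psi_s=2u+ru_r$. The equation reads $-\Psi_{ss}-\Psi_{zz}/(2s)=\Psi_+^q$. The function $\tilde h$ solves its linearization. The function $v$ solves the same linear equation with right-hand side $-\Psi_{zz}/(2s^2)$. Hence, weakly in $\{s>0\}$,
\[
\partial_s(v\tilde h_s-\tilde hv_s)+\frac1{2s}\partial_z(v\tilde h_z-\tilde hv_z)=-2hu_{zz}.
\]
As $s\to0$, we have $v\tilde h_s\to4uh$ and $\tilde hv_s\to0$. The flux at infinity vanishes because $h=O(\rho^{-5})$. Integrating in $ds\,dz$ and using evenness and \eqref{eq:two}, we obtain
\begin{equation}\label{eq:hoop}
2\int_0^\infty(uh)(z,0)\,dz=-\iint_\Omega ru_zh_z\,dz\,dr\ge0 .
\end{equation}

\noindent(iii) \emph{Conclusion.} On the axis, $g=O(1/z)$ both as $z\to0$ and as $z\to\infty$, and $g\not\equiv0$. Also, $-u(0)\le-1<u<u(0)$ for $z>0$. Integrating by parts along the axis and using \eqref{eq:two}, we find
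\[
2\int_0^\infty uh\,dz=\int_0^\infty g\,\partial_z\big(u^2-u(0)^2\big)\,dz=\int_0^\infty g_z\,\big(u(0)^2-u^2\big)\,dz<0 .
\]
This contradicts \eqref{eq:hoop}.
\end{proof}

\section{Rigidity and orbital stability}\label{s:5}

By \eqref{eq:5d}, an even element of the kernel changes the circulation. Since the circulation is conserved, it keeps a perturbed ring from drifting toward another maximizer.

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Part (i) follows from Lemma \ref{l:max}, Proposition \ref{p:kernel} and the description of the odd kernel.

For (ii), suppose that infinitely many distinct centered maximizers $u_k$ have the same circulation. By Lemma \ref{l:comp} we may assume that $u_k\to u\in\cA_q$ in $C^2$, with $u_k\ne u$. The functions $h_k=(u_k-u)/\|u_k-u\|_\infty$ satisfy
\[
h_k=T_{V_k}h_k,\qquad V_k=\int_0^1V[q,u+t(u_k-u)]\,dt .
\]
By Lemma \ref{l:pot}, $\|V_k-V\|_*\to0$. So $h_k$ is bounded in $C^1$, and $|h_k|\le C(1+\rho)^{-3}$. A subsequence converges uniformly to a nonzero even element $h$ of the kernel. By \eqref{eq:5d}, $\int h_k(z,0)\,dz=0$ for every $k$. The same then holds for $h$, contrary to Proposition \ref{p:kernel}.

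For (iii), let $q\ge1$, and let $h=u_1-u_2$ be the difference of two distinct centered maximizers. Then $-\Delta h=\tilde Vh$ with $\tilde V$ bounded, so $h$ does not vanish identically outside a ball. The impulses agree, so $h=o(\rho^{-3})$ and $h$ takes both signs.

By convexity of $t_+^q$, we have $\tilde V\le V[q,u_1]$ on $\{h>0\}$. Hence the form associated with $u_1$ satisfies $\cQ(h\mathbf 1_D)\le0$ for each component $D$ of $\{h>0\}$. By Lemma \ref{l:courant}, $\{h>0\}$ is connected. Exchanging $u_1$ and $u_2$ shows that $\{h<0\}$ is connected. Lemma \ref{l:top} and \eqref{eq:5d} now show that the circulations differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Let $d(\eta)$ be the $L^p$ distance from $\eta$ to the set of translates of $\zeta_*$. By Theorem \ref{t:rigid}(ii), there is $\varepsilon_0>0$ such that every maximizer $\eta$ with $\Gamma[\eta]=\Gamma[\zeta_*]$ and $d(\eta)\le\varepsilon_0$ is a translate of $\zeta_*$.

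Take regular data $\zeta_{0,k}\to\zeta_*$ in $L^p$ with $P[\zeta_{0,k}]\to1$, and take times $t_k$ with $d(\zeta_k(t_k))\le\varepsilon_0$. By (A3), a subsequence of translates of $\zeta_k(t_k)$ converges in $L^p\cap L^1_*$ to some $\eta\in S_p$. For $a>0$, the functional $\int_{\R^3}(\zeta-a)_+$ is conserved and is continuous on $L^p$. So it takes the same value at $\eta$ and at $\zeta_*$. Letting $a\to0$ gives $\Gamma[\eta]=\Gamma[\zeta_*]$. Hence $\eta$ is a translate of $\zeta_*$.

The map $t\mapsto\zeta_k(t)$ is continuous in measure and has constant $L^p$ norm, so it is continuous in $L^p$. If $d(\zeta_k(t))$ reached $\varepsilon_0$ for infinitely many $k$, the previous paragraph would give a contradiction. So for large $k$ it stays below $\varepsilon_0$ for all time. The previous paragraph then applies to arbitrary times $t_k$, which proves the theorem.
\end{proof}

\section{Uniqueness for \texorpdfstring{$p\ge3$}{p>=3}}\label{s:6}

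We show that $\cA_q$ has only one element when $q\le1/2$. Each element is continued to $q=0$, where the branch meets Hill's vortex.

\begin{lemma}\label{l:branch}
Let $q_0\le1/2$. Every $u\in\cA_{q_0}$ lies on a continuous curve $q\mapsto u^q\in\cA_q$, $0<q\le q_0$, along which $\int\zeta$ is bounded. Two such curves coincide if they meet.
\end{lemma}

\begin{proof}
(i) \emph{Local continuation.} Let the ball $B$ contain the support of $\zeta$ in its interior. Consider the map
\[
(q,\varphi)\longmapsto\varphi-N*\big(r^{2q}(\varphi-1)_+^q\mathbf 1_B\big)
\]
on even axisymmetric functions in $C^1(\overline B)$. By Proposition \ref{p:core} and Lemma \ref{l:pot}(b), it is $C^1$ near the given solution. Its derivative in $\varphi$ is $1-T_V$, which is invertible by Propositions \ref{p:center} and \ref{p:nondeg}. The implicit function theorem gives a locally unique $C^1$ curve of zeros. They extend to $\R^5$ as Newtonian potentials, and $\varphi<1$ outside $B$ by the maximum principle. By Schauder estimates the curve is continuous in $C^2$. So \eqref{eq:mono} persists on $B$, and $\zeta$ remains centered.

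At $q_0$, exactly one eigenvalue of $T_V$ on even functions exceeds $1$. Indeed, $\cQ\ge0$ on $\zeta^\perp$, while $\cQ(Y)<0$ by \eqref{eq:poho} and \eqref{eq:L}. Since $1$ is not an eigenvalue on even functions, this count persists for nearby $q$. On odd functions $T_V\le1$. So $\cQ$ has index one along the curve. By \eqref{eq:L}, $\zeta^\perp$ is the $\cQ$-orthogonal complement of the negative direction $Y$. Therefore $u^q\in\cA_q$. Local uniqueness also shows that two curves coincide if they meet.

\smallskip\noindent(ii) \emph{Global continuation.} Along the curve let
\[
J(q)=\frac12\int|\nabla\varphi|^2-\int F=\frac{2(q+1)}3\int F .
\]
Since $\varphi$ is a critical point of this functional, \eqref{eq:poho} and \eqref{eq:sup} give
\[
-J'(q)=\int F\Big(\log(r^2u)-\frac1{q+1}\Big)\le CJ\log(2+J).
\]
Hence $J$, and with it $\int\zeta$, stays bounded as $q$ decreases. Suppose that the maximal interval of existence is $(q_1,q_0]$ with $q_1>0$. By Lemma \ref{l:comp}, the curve has a limit point in $\cA_{q_1}$. The local curve through this point extends it, a contradiction.
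\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
The statements on the velocity and the kernel follow from Propositions \ref{p:center} and \ref{p:nondeg}. By Proposition \ref{p:core} and \eqref{eq:mono}, the support is $\{r\le r_*,\ |z|\le Z(r)\}$. Here $Z$ is continuous, positive on $[0,r_*)$, and zero at $r_*$. This set is homeomorphic to a ball.

Suppose that there are two centered maximizers. By Lemmas \ref{l:branch} and \ref{l:comp}, there are $q_k\to0$ and distinct $u_k,\tilde u_k\in\cA_{q_k}$, with both sequences converging to $u_H$ in $C^1$. Put $h_k=(u_k-\tilde u_k)/\|u_k-\tilde u_k\|_\infty$. Then $h_k=T_{V_k}h_k$, where $V_k$ is the average of $V[q_k,v]$ over the segment joining $u_k$ and $\tilde u_k$.

On the sphere $\rho=a_H$ we have $\partial_\rho u_H=-a_H/5$. Near this sphere we use $v^{q_k}$ as the variable of integration along each ray. This shows that $\int_{B_a(y)}V_k\le Ca^4$. It also shows that $V_k\,dy$ converges weakly to $5/a_H$ times surface measure on the sphere.

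The first fact makes the $h_k$ equicontinuous, with uniform decay. A subsequence converges uniformly to an even function $h\ne0$. By the second fact, $h$ is the single-layer potential of $5h/a_H$. On spherical harmonics of degree $\ell$, the single-layer operator acts as multiplication by $a_H/(2\ell+3)$. So only $\ell=1$ can occur. The axisymmetric harmonic of degree one is odd in $z$, a contradiction.
\end{proof}

\section{Thin vortex rings and the limit \texorpdfstring{$p\to1^+$}{p to 1}}\label{s:7}

We return to the variables of (A1) and let $q\to\infty$. From now on $x,y\in\R^2$ and $\jx=(1+|x|^2)^{1/2}$. The number $\delta>0$ is arbitrarily small. Constants may depend on $\delta$, but not on $q$ or on the choice of centered maximizer.

\subsection{Blow-up of the core}
Let $\Psi$ attain its maximum $M$ at $(0,R_0)$. Define $t>0$, $b$ and $U$ by
\begin{equation}\label{eq:scale}
qt^2R_0^4M^{q-1}=8\kappa_p^q,\qquad b=\frac{qW_pR_0^2}{2M},\qquad\Psi\big(R_0tx_1,R_0(1+tx_2)\big)=M\Big(1+\frac{U(x)}q\Big).
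\end{equation}
Then $U\le0$, $U(0)=0$ and $\nabla U(0)=0$. With $n(U)=8(1+U/q)_+^q$, we have $r\zeta\,dX=\frac M{qR_0}(1+tx_2)n(U)\,dx$. The definition of $\Gamma_p$ and the constraints $P=Q_p=1$ become
\begin{equation}\label{eq:cons}
\begin{gathered}
\Gamma_p=\frac M{qR_0}\int(1+tx_2)n(U),\qquad1=\frac{2\pi MR_0}q\int(1+tx_2)^3n(U),\\
\kappa_p=\frac{2\pi M^2}{qR_0}\int(1+tx_2)\Big(1+\frac Uq\Big)n(U).
\end{gathered}
\end{equation}

The kernel $G$ is homogeneous of degree one. By the expansion of complete elliptic integrals \cite[\S19.12]{DLMF}, for $X=(0,1)+\xi$ and $X'=(0,1)+\xi'$ we have
\[
2\pi r'G(X,X')=A(\xi,\xi')\log\frac8{|\xi-\xi'|}+B(\xi,\xi').
\]
Here $A$ and $B$ are smooth near the origin, with $A(0,0)=1$ and $B(0,0)=-2$. Therefore, when $t|x|$ is small,
\begin{equation}\label{eq:int0}
q+U(x)=\frac1{2\pi}\int\Big(A(tx,ty)\log\frac8{t|x-y|}+B(tx,ty)\Big)n(U(y))\,dy-b(1+tx_2)^2 .
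\end{equation}
Subtracting the value at $x=0$ gives
\begin{equation}\label{eq:int}
U=\cK n(U)+\cE_tn(U)-b(2tx_2+t^2x_2^2).
\end{equation}
Here
\[
\cK g(x)=\frac1{2\pi}\int\log\frac{|y|}{|x-y|}\,g(y)\,dy,
\]
and $\cE_t$ has the kernel $k_t(x,y)=\tilde k_t(x,y)-\tilde k_t(0,y)$, where
\[
2\pi\tilde k_t(x,y)=\big(A(tx,ty)-1\big)\log\frac8{t|x-y|}+B(tx,ty).
\]
Put $U_*=-2\log(1+|x|^2)$ and $L=e^{3q/10}$, and let $B_L$ be the disc of radius $L$ centered at the origin.

\begin{lemma}\label{l:blow}
As $q\to\infty$, we have $U\to U_*$ locally uniformly and $\int n(U)\to8\pi$. Moreover, $t=e^{-q/3+o(q)}$, $b=O(q)$, and
\begin{equation}\label{eq:decay}
U(x)\le C-(4-\delta)\log\jx\qquad\text{on the core }\{U>-q\}.
\end{equation}
In particular, the core lies in $B_{L/2}$, and $tL$ is exponentially small.
\end{lemma}

\begin{proof}
By (A4), $\kappa_p\sim q/(16\pi^2e)$, and $t|x|\le Cd_p$ on the core. By \eqref{eq:cons} and (A2), we have $\kappa_p\le2\pi\Gamma_pM$ and $M\le Cq$. It follows that $b=O(q)$ and $\limsup\int n(U)\le8\pi$. Since $n\le8$, the first identity in \eqref{eq:cons} gives $1\le C(d_p/t)^2$, so $t\to0$.

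The function $U$ solves
\[
-\Delta U+\frac t{1+tx_2}\partial_2U=(1+tx_2)^2n(U).
\]
By Harnack's inequality it is locally compact in $C^1$. Any limit solves $-\Delta U=8e^U$, has finite mass, and attains its maximum $0$ at the origin. So it equals $U_*$, by \cite{CLi}. Fatou's lemma now gives $\int n(U)\to8\pi$. Then \eqref{eq:cons} gives $M/\kappa_p\to e^{2/3}$, and \eqref{eq:scale} gives the asymptotics of $t$.

On the core, \eqref{eq:int} now reads $U=\cK n(U)+O(qd_p)$. Choose $K$ such that, for large $q$, the mass of $n(U)$ is at least $8\pi-\delta$ in $B_K$ and at most $2\delta$ outside. Let $|x|\ge2K$. For $y\in B_K$ we have $|y|/|x-y|\le2K/|x|$. For all $y$ we have
\[
\log\frac{|y|}{|x-y|}\le\log(1+|x|)+\log_+\frac1{|x-y|}.
\]
Hence $2\pi\cK n(U)\le C-(8\pi-3\delta)\log|x|$, which proves \eqref{eq:decay}.
\end{proof}

Let $U_q$ be the radial solution of $-\Delta U_q=n(U_q)$ in $\R^2$ with $U_q(0)=0$. Then $U_q=\cK n(U_q)$, and $U_q\to U_*$ in $C^1_{\rm loc}$. Since $|x||U_q'|$ is nondecreasing, $U_q$ also satisfies \eqref{eq:decay}.

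Consider any function lying pointwise between two of $U$, $U_q$ and $U_*$. Evaluated at such a function, $n$, $n'$ and $n''$ are $O(\jx^{-4+\delta})$ and vanish outside $B_L$. The same is true of $(1+U/q)n$, of $n\log n$, and of their first two derivatives.

\subsection{Linear estimates}
For $0<\gamma<2$ put $\|\phi\|_\gamma=\sup_{B_L}\jx^{-\gamma}|\phi|+|\nabla\phi(0)|$.

\begin{lemma}\label{l:lin}
Let $\gamma+\delta<2$. Suppose that $0\le V\le C\jx^{-4+\delta}\mathbf 1_{B_L}$ and that $V\to8e^{U_*}$ locally uniformly as $q\to\infty$. If $\phi=\cK(V\phi)+f$ on $B_L$ and $\nabla\phi(0)=0$, then $\|\phi\|_\gamma\le C\|f\|_\gamma$ for large $q$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $q\to\infty$, $\|\phi\|_\gamma=1$ and $\|f\|_\gamma\to0$. The functions $\chi=\cK(V\phi)$ are locally compact in $C^1$ and satisfy $|\chi|\le C\log(2+|x|)$. Any limit solves $-\Delta\chi=8e^{U_*}\chi$, with $\chi(0)=0$ and $\nabla\chi(0)=0$.

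Solutions of logarithmic growth are combinations of $(1-|x|^2)/(1+|x|^2)$ and $x_i/(1+|x|^2)$; see \cite[Lemma 2.3]{CLin}. So the limit is zero. The logarithmic bound then gives $\|\chi\|_\gamma\to0$, a contradiction.
\end{proof}

Let $\Lambda=q+\log_+|x-y|^{-1}+\log_+|y|^{-1}$. For $x,y\in B_L$, Taylor expansion of $A$ and $B$ gives
\[
|k_t|+|t\partial_tk_t|\le Ct(\jx+\jy)\Lambda,\qquad|k_t(x,y)+k_t(-x,-y)|\le Ct^2(\jx+\jy)^2\Lambda .
\]
The $x$-gradients at $x=0$ obey the same bounds. Write $f_e(x)=\frac12(f(x)+f(-x))$. For $g$ supported in $B_L$, we deduce
\begin{align}
\|\cE_tg\|_1+\|t\partial_t\cE_tg\|_1&\le Cqt&&\text{if }|g|\le\jy^{-4+\delta},\label{eq:E1}\\
\|\cE_tg\|_1&\le CqtL^\delta&&\text{if }|g|\le\jy^{-3+\delta},\label{eq:E2}\\
\|(\cE_tg)_e\|_{2-2\delta}&\le Cqt^2L^{2\delta}&&\text{if }|g|\le\jy^{-4+\delta}\text{ and }g=g_e.\label{eq:E3}
\end{align}

\subsection{Uniqueness}

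\begin{proof}[Proof of Theorem \ref{t:small}]
Consider two centered maximizers for the same $p$, with data $U^i,M^i,R_0^i,t^i,b^i$ for $i=1,2$. Put
\[
\bar t=\max_it^i,\qquad D=\Big|\log\frac{M^1}{M^2}\Big|+\Big|\log\frac{R_0^1}{R_0^2}\Big|,\qquad\phi=U^1-U^2 .
\]
The constants $W_p$ and $\kappa_p$ are the same for both. So \eqref{eq:scale} gives $|\log(t^1/t^2)|\le CqD$ and $|\log(b^1/b^2)|\le2D$.

Subtract the two equations \eqref{eq:int}. Apply Lemma \ref{l:lin} with $V$ equal to the difference quotient of $n$. By \eqref{eq:E1} and \eqref{eq:E2},
\[
\|\phi\|_1\le Cq^2\bar t\,D+Cq\bar tL^\delta\|\phi\|_1 .
\]
Hence $\|\phi\|_1\le Cq^2\bar t\,D$.

The last two identities in \eqref{eq:cons} express $MR_0$ and $M^2/R_0$ through two integrals. Each integral tends to $8\pi$, and its values for the two maximizers differ by at most $C(\|\phi\|_1+|t^1-t^2|)$. Thus $D\le Cq^2\bar t\,D$. For large $q$ this forces $D=0$, and then $\phi=0$. So the two maximizers coincide.
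\end{proof}

\section{Core profile and Kelvin--Hicks formula}\label{s:8}

The first-order difference between $U$ and $U_q$ is odd, so it drops out of all the relevant integrals. This reduces Theorem \ref{t:KH} to identities for the Lane--Emden solution. In this section $\eta$ denotes any quantity that is $O(e^{-\theta q})$ for every $\theta<2/3$, and $\simeq$ means equality up to a factor $1+\eta$. Powers of $q$ are absorbed in $\eta$.

\subsection{Refined asymptotics}

\begin{lemma}\label{l:second}
We have $\|U-U_q\|_1\le Cqt$. Let $\Theta$ be one of $n$, $(1+U/q)n$ and $n\log n$, and let $\chi$ be a fixed function that is smooth near $0$. Then
\[
\int\chi(tx)\Theta(U)\,dx=\chi(0)\int\Theta(U_q)\,dx+\eta .
\]
The same holds with a factor $\log|x|$ in both integrands.
\end{lemma}

\begin{proof}
Let $\phi=U-U_q$. The first claim follows from \eqref{eq:int}, Lemma \ref{l:lin} and \eqref{eq:E1}. It implies that
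\[
n(U)-n(U_q)=n'(U_q)\phi+g,\qquad|g|\le Cq^2t^2L^{2\delta}\jx^{-2-\delta}.
\]
Taking even parts in \eqref{eq:int}, we obtain
\[
\phi_e=\cK\big(n'(U_q)\phi_e\big)+\cK g_e+\big(\cE_tn(U_q)\big)_e+\big(\cE_t(n(U)-n(U_q))\big)_e-bt^2x_2^2 .
\]
Lemma \ref{l:lin}, \eqref{eq:E2} and \eqref{eq:E3} give $\|\phi_e\|_{2-2\delta}\le Cq^2t^2L^{2\delta}$.

On $B_L$, Taylor's formula gives
\[
\chi(tx)\Theta(U)=\big(\chi(0)+t\nabla\chi(0)\cdot x\big)\Theta(U_q)+\chi(0)\Theta'(U_q)\phi+O(q^2t^2\jx^{-2+\delta}).
\]
The odd terms integrate to zero. Apart from the main term, what remains contributes $O(q^3t^2L^{2\delta})$, with or without the logarithm. Since $\delta$ is arbitrary, this is $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:KH}(i), (ii) and (iv)]
Let $m=\int n(U_q)$, and define $\varrho$ by $U_q=-q$ on $|x|=\varrho$. The planar Poho\v zaev identity and Newton's theorem give
\begin{equation}\label{eq:LE}
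\int(q+U_q)n(U_q)=\frac{(q+1)m^2}{8\pi},\qquad q+U_q(x)=\frac1{2\pi}\int\log\frac\varrho{|x-y|}\,n(U_q(y))\,dy .
\end{equation}
By \eqref{eq:cons} and Lemma \ref{l:second},
\[
R_0\simeq R_p,\qquad M\simeq\frac{q\Gamma_pR_p}m,\qquad\kappa_p\simeq\frac{q+1}4\Gamma_p^2R_p .
\]
By (A1), $W_p=\frac{2(q+7)}{3(q+1)}\kappa_p$. Since $2\pi\Gamma_pR_p^2=1$, this proves the first formula in (i). It also gives $b\simeq m(q+7)/(24\pi)$.

Next evaluate \eqref{eq:int0} at $x=0$. By Lemma \ref{l:second} and \eqref{eq:LE}, we get $b=\frac m{2\pi}\big(\log\frac8{t\varrho}-2\big)+\eta$. Hence
\begin{equation}\label{eq:radius}
\log\frac8{t\varrho}=\frac{q+31}{12}+\eta .
\end{equation}
We have $v_q(x)=v_q(0)(1+U_q(\varrho x)/q)$, where $v_q(0)^{q-1}=8\varrho^2/q$. Consequently $\nu_q=v_q(0)m/(2\pi q)$. Substituting the values of $t$, $M$ and $\kappa_p$ into the first relation in \eqref{eq:scale} gives
\[
R_p^{2q+5}\simeq\frac{\varrho^2}{8q}e^{\frac{q+31}6}\Big(\frac{2\pi m}q\Big)^{q-1}\Big(\frac{q+1}{16\pi^2}\Big)^q
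=\frac1{64}e^{\frac{q+31}6}(4\pi^2\nu_q)^{q-1}\Big(\frac{q+1}{16\pi^2}\Big)^q .
\]
This is the second formula in (i).

The density $n(U_q)/m$ is the dilation of $\omega_q$ by $\varrho$. So Lemma \ref{l:second} gives $\epsilon_p\simeq R_pt\varrho\,\epsilon[\omega_q]$. By \eqref{eq:LE}, $E_{\log}[\omega_q]=(q+1)/4$. By definition, $H=-1-2E_{\log}-2\log\epsilon$. Together with \eqref{eq:radius}, these relations yield
\[
\log\frac{8R_p}{\epsilon_p}=\frac{q+31}{12}+\frac{q+3}4+\frac12H[\omega_q]+\eta=\frac{q+7}3+1+\frac12H[\omega_q]+\eta .
\]
Thus (ii) follows from (i).

Finally, $|U-U_q|\le CqtL=o(1)$ on $B_L$, and $|x||U_q'|\ge1$ for $|x|\ge1$. So the core $\{U>-q\}$ lies between discs of radii $(1\pm o(1))\varrho$. Now (iv) follows from \eqref{eq:radius}.
\end{proof}

\subsection{The second-order constant}

\begin{proof}[Proof of Theorem \ref{t:KH}(iii)]
Let $\omega_*=e^{U_*}/\pi$ and $\omega=n(U_q)/m$, so that $H[\omega]=H[\omega_q]$. The logarithmic potential of $\omega_*$ is $\frac14\log(\pi\omega_*)$. Expanding $E_{\log}$ about $\omega_*$ gives
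\begin{equation}\label{eq:Hrel}
H[\omega]=\int\Big(\omega\log\frac\omega{\omega_*}-\omega+\omega_*\Big)-2E_{\log}[\omega-\omega_*].
\end{equation}
The integrand of the first term lies between $0$ and $(\omega-\omega_*)^2/\omega_*$.

The function $\phi=q(U_q-U_*)$ satisfies
\[
\phi=\cK(V\phi)+\cK\big(q(n(U_*)-8e^{U_*})\big),
\]
where $V$ is a difference quotient of $n$. The last argument of $\cK$ is bounded by $CU_*^2e^{U_*}$ and tends to $-4U_*^2e^{U_*}$. Lemma \ref{l:lin} gives $\|\phi\|_1\le C$. The equation then gives $|\phi|\le C\log(2+|x|)$ on $\R^2$.

Consequently $q|\omega-\omega_*|\le C\jx^{-4+\delta}$. Along a subsequence, $\phi\to\phi_*$ and $q(\omega-\omega_*)\to\omega_*\xi$ locally uniformly. Here $\xi=\phi_*-\frac12U_*^2-c_0$ is radial, and the constant $c_0$ is determined by $\int\omega_*\xi=0$. Put $\mathcal T\xi=4\int\log\frac1{|\cdot-y|}\,\omega_*\xi\,dy$. Passing to the limit in the equation and in \eqref{eq:Hrel} by dominated convergence, we get
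\[
\xi-\mathcal T\xi=c_0U_*-\tfrac12U_*^2+\text{const},\qquad q^2H[\omega]\to\frac12\int\omega_*\xi\,(\xi-\mathcal T\xi).
\]

Use the variable $s=(1+|x|^2)^{-1}$. It is uniformly distributed on $(0,1)$ under $\omega_*$, and $U_*=2\log s$. Let $P_\ell$ be the shifted Legendre polynomials, with $\int_0^1P_\ell^2=1/(2\ell+1)$. By stereographic projection, $\mathcal TP_\ell=\frac2{\ell(\ell+1)}P_\ell$ modulo constants, for $\ell\ge1$. Differentiating the formula
\[
\int_0^1P_\ell(s)s^a\,ds=\frac{a(a-1)\cdots(a-\ell+1)}{(a+1)\cdots(a+\ell+1)}
\]
at $a=0$, we find, with $\mathsf h_\ell=\sum_{1\le j\le\ell}1/j$,
\[
\Big(1-\frac2{\ell(\ell+1)}\Big)\int_0^1P_\ell\,\xi\,ds=\frac{2(-1)^{\ell-1}}{\ell(\ell+1)}A_\ell,\qquad A_\ell=c_0+2\mathsf h_{\ell-1}+2\mathsf h_{\ell+1}.
\]
The case $\ell=1$ forces $A_1=0$, that is, $c_0=-3$. Therefore the limit does not depend on the subsequence, and
\[
\lim\frac{q^2}2H[\omega_q]=\sum_{\ell\ge2}\frac{(2\ell+1)A_\ell^2}{(\ell-1)\ell(\ell+1)(\ell+2)}=\sum_{\ell\ge2}\frac{A_\ell^2-A_{\ell-1}^2}{\ell^2-1}.
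\]

Let $B_\ell=A_\ell+A_{\ell-1}$, so that $B_2=8/3$ and $B_3=41/6$. Since $A_\ell-A_{\ell-1}=4\ell/(\ell^2-1)$, a second summation by parts shows that the sum equals
\begin{align*}
\sum_{\ell\ge2}B_\ell\Big(\frac1{(\ell-1)^2}-\frac1{(\ell+1)^2}\Big)
&=B_2+\frac{B_3}4+\sum_{j\ge3}\frac1{j^2}\Big(\frac4j+\frac{8j}{j^2-1}+\frac{4j}{j^2-4}\Big)\\
&=\frac{35}8+\Big(4\sum_{j\ge1}\frac1{j^3}-\frac92\Big)+\frac23+\frac{11}{24}=1+4\sum_{j\ge1}\frac1{j^3}.\qedhere
\end{align*}
\end{proof}

\end{document}
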